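\documentclass{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{a4wide}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\PGSp}{PGSp}
\DeclareMathOperator{\Card}{Card}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\demo}{\noindent\textit{Proof}: }
\newcommand{\findemo}{\hfill$\Box$}

\begin{document}

\title{Isogeny classes of abelian varieties fully of type GSp:\\ a short proof of Ratazzi's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract:} By a theorem of Faltings, an abelian variety over a number field is determined up to isogeny by its Frobenius polynomials. Ratazzi, extending work of Hall and Perucca, showed that for varieties fully of type $\GSp$ it is enough to know which primes from a given infinite set divide the numbers of points of the reductions. We deduce Ratazzi's theorem from those of Faltings and Chebotarev by linear algebra and Sylow theory. The main point is that $\det(1-x)$ is an affine function along each coset of the group generated by a transvection, and that an affine function is determined up to a scalar by its zeros.

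\section{Introduction}

\noindent Faltings' isogeny theorem \cite{falt} says that the Frobenius polynomials of an abelian variety over a number field $K$ determine its $K$-isogeny class. Hall and Perucca \cite{hallp} found that for an elliptic curve much less is needed: one only has to know, for infinitely many primes $\ell$, at which places $\ell$ divides the number of points of the reduction. Ratazzi \cite{rat} proved the same for abelian varieties fully of type $\GSp$. Both proofs go through a horizontal isogeny theorem, in the tradition of Serre \cite{serre} and Frey--Jarden \cite{FJ}, which turns an equality of torsion fields into an isogeny over $\bar K$. A twist then has to be removed. We give a direct proof of Ratazzi's theorem, which works with one prime $\ell$ at a time and in which no twist appears.

\subsection{Abelian varieties fully of type GSp}\label{va}

\noindent Let $A/K$ be a polarized abelian variety of positive dimension, and let $G_K=\Gal(\bar K/K)$. If the prime $\ell$ does not divide the degree of the polarization, the Weil pairing makes $A[\ell]$ a symplectic space over $\F_\ell$. The Galois action is then a homomorphism
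\[\rho_{\ell,A}:G_K\longrightarrow\GSp(A[\ell])\]
to the group of symplectic similitudes, and its multiplier is the cyclotomic character modulo $\ell$.

\begin{defi}\textnormal{(\cite{rat})} The variety $A$ is \emph{fully of type $\GSp$} if $\rho_{\ell,A}$ is surjective for all but finitely many $\ell$.
\end{defi}

\noindent By results of Serre this holds when $\End_{\bar K}(A)=\Z$ and $\dim A$ is $2$ or odd; see \cite[\S1.1]{rat} for further examples. We use only the definition.

\medskip

\noindent For a place $v$ of good reduction, with residue field $\F_v$, let $P_{A,v}\in\Z[X]$ be the characteristic polynomial of the Frobenius endomorphism of the reduction. Recall that $\rho_{\ell,A}$ is unramified at $v$ when $v\nmid\ell$, and that
\begin{equation}\label{weil}
P_{A,v}(1)=\Card A(\F_v),\qquad P_{A,v}(X)\equiv\det\bigl(X-\rho_{\ell,A}(\Frob_v)\bigr)\pmod\ell\quad(v\nmid\ell).
\end{equation}
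We use Faltings' theorem in the following form \cite[\S5, Korollar 2]{falt}.

\begin{theo}\label{faltings}\textnormal{\textbf{(Faltings)}} Two abelian varieties $A$ and $B$ over $K$ are $K$-isogenous if and only if $P_{A,v}=P_{B,v}$ at every place $v$ where both have good reduction.
\end{theo}

\subsection{Main result}

\noindent The statement we prove is \cite[Th\'eor\`eme 1.3]{rat}. The two dimensions are not assumed equal, and the polarizations are not assumed principal.

\begin{theo}\label{radical}\textnormal{\textbf{(Ratazzi)}} Let $A_1$ and $A_2$ be abelian varieties fully of type $\GSp$ over a number field $K$. Let $\Lambda$ be an infinite set of primes, and let $S$ be a set of finite places of $K$, of analytic density $1$, at which both varieties have good reduction. The existence of a $K$-isogeny between $A_1$ and $A_2$ is equivalent to the condition
\begin{equation}\label{hypo}
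\ell\mid\Card A_1(\F_v)\iff\ell\mid\Card A_2(\F_v)\qquad\text{for all }v\in S\text{ and }\ell\in\Lambda.
\end{equation}
\end{theo}

\noindent The proof in \cite{rat} uses the normal subgroups of $\Sp_{2g}(\F_\ell)$, the classification of the automorphisms of $\PGSp_{2g}(\F_\ell)$, Raynaud's theorem on tame inertia, Hermite's finiteness theorem, Serre's results on the independence of torsion fields, and Zarhin's version modulo $\ell$ of Faltings' theorem. None of these is used below.

\medskip

\noindent Two later papers go further in other directions. Perucca \cite{per} shows that one implication in (\ref{hypo}) suffices, a refinement we do not treat. She also shortens the descent from $\bar K$ to $K$, but her proof quotes the horizontal isogeny theorem and the independence lemma of \cite{rat}. Hui \cite{hui} treats square-free abelian varieties with connected $\ell$-adic monodromy groups, using the structure theory of these groups. He requires $\Lambda$ to have density $1$, so his result does not contain Theorem \ref{radical}.

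\medskip

\noindent\textbf{Structure of the proof:} Section 2 proves the few facts we need about symplectic groups. Section 3 contains the main tool, Proposition \ref{rankone}, which converts information about the eigenvalue $1$ into an equality of traces. In Section 4 we assume (\ref{hypo}), fix a large $\ell\in\Lambda$, and study the image $G$ of $G_K$ acting on $A_1[\ell]\oplus A_2[\ell]$. There are three steps:
\begin{enumerate}
\item\label{s1} The group $G$ is the graph of an isomorphism $\GSp(A_1[\ell])\to\GSp(A_2[\ell])$.
\item\label{s2} It contains a pair of transvections, and the scalar pair $(s,s)$ for each nonzero square $s\in\F_\ell$.
\item\label{s3} The Galois modules $A_1[\ell]$ and $A_2[\ell]$ are isomorphic. Letting $\ell$ vary gives the isogeny.
\end{enumerate}

\noindent The use of Chebotarev's theorem (Lemma \ref{cheb}) is due to Hall and Perucca. The statement of step \ref{s1} also occurs in \cite{hallp} and \cite{rat}, with a different proof; here steps \ref{s1} and \ref{s3} both come from Proposition \ref{rankone}. The idea behind that proposition, recovering traces from the spectra of rank one perturbations, is borrowed from the theory of spectrum-preserving maps, in particular from Jafarian and Sourour \cite{JS}. Recognizing transvections group-theoretically is a standard device in the study of isomorphisms of classical groups; see \cite{dieu}.

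\section{Background on symplectic groups}

\noindent From now on $\ell$ is an odd prime, and vector spaces are nonzero and finite-dimensional over $\F_\ell$. A \emph{transvection} is a linear map $1+\nu$ with $\nu$ of rank one and $\nu^2=0$. Its powers are the maps $1+t\nu$ with $t\in\F_\ell$.

\medskip

\noindent Let $V$ carry a nondegenerate alternating form $\langle\ ,\ \rangle$. The group $\GSp(V)$ consists of the $x\in\GL(V)$ that multiply the form by a scalar $\lambda(x)\in\F_\ell^\times$, and $\Sp(V)$ is the kernel of the multiplier $\lambda$. A scalar $r$ has multiplier $r^2$. For $e\in V$ put
\[\nu_e(y)=\langle y,e\rangle e.\]
Then $1+t\nu_e\in\Sp(V)$ for all $t\in\F_\ell$, and $1+\nu_e$ is a transvection if $e\ne0$. The next two lemmas are classical.

\begin{lemma}\label{basic} The group $\GSp(V)$ is transitive on $V\setminus\{0\}$, and its centre is the group of scalars.
\end{lemma}
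\demo Every nonzero vector is the first vector of a symplectic basis, which gives transitivity. A central element commutes with each $\nu_e$, so it preserves each line $\F_\ell e$ and is a scalar. \findemo

\begin{lemma}\label{sylow} Let $H$ be a Sylow $\ell$-subgroup of $\GSp(V)$. Every element $z\neq1$ of the centre of $H$ is a transvection.
\end{lemma}
\demo Being an $\ell$-group, $H$ lies in $\Sp(V)$ and fixes a vector $e\neq0$. Let $M\supset H$ be the stabilizer of $e$ in $\Sp(V)$. Each $x\in M$ satisfies $(x-1)V\subset e^\perp$, because $\langle xy,e\rangle=\langle y,e\rangle$. Let $U$ be the kernel of the action of $M$ on $e^\perp/\F_\ell e$. For $x\in U$ we have $(x-1)^3=0$, and hence $x^\ell=1$. So $U$ is a normal $\ell$-subgroup of $M$, and therefore $U\subset H$.

For $w\in e^\perp$ define
\[N_w(y)=\langle y,e\rangle w+\langle y,w\rangle e.\]
The map $1+N_w$ is symplectic, since it equals $(1+\nu_{e+w})(1-\nu_e)(1-\nu_w)$. It lies in $U$, since $N_w(e)=0$ and $N_w(e^\perp)\subset\F_\ell e$. It therefore commutes with $z$, so that $N_w=zN_wz^{-1}=N_{zw}$. With $d=zw-w$ we obtain $N_d=0$, and so
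\[0=\langle y,N_d(y)\rangle=2\langle y,e\rangle\langle y,d\rangle\qquad\text{for all }y\in V.\]
As $V$ is not the union of two hyperplanes, $d=0$. Thus $z-1$ vanishes on the hyperplane $e^\perp$, which also contains its image. Hence $z-1$ has rank one and square zero. \findemo

\section{Rank one perturbations}

\begin{prop}\label{rankone} Let $V_1,V_2$ be vector spaces of dimension at most $2g$, where $\ell>8g$. For $i\in\{1,2\}$, let $x_i,\nu_i\in\End(V_i)$, with $\nu_i$ of rank one. Suppose that for every nonzero square $s\in\F_\ell$ and every $t\in\F_\ell$,
\[\det\bigl(1-sx_1(1+t\nu_1)\bigr)=0\iff\det\bigl(1-sx_2(1+t\nu_2)\bigr)=0.\]
Then $\tr(x_1\nu_1)=\tr(x_2\nu_2)$.
\end{prop}
\demo In a basis of $V_i$ that extends a basis of $\ker\nu_i$, the matrix of $x_i\nu_i$ is zero outside one column. So, with indeterminates $X$ and $T$,
\[\det\bigl(1-Xx_i(1+T\nu_i)\bigr)=a_i(X)+T\,b_i(X),\]
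where $a_i,b_i\in\F_\ell[X]$ have degree at most $2g$. Expanding to first order in $X$ gives $a_i(0)=1$ and $b_i\equiv-\tr(x_i\nu_i)X\pmod{X^2}$. The polynomial $\Delta=a_1b_2-a_2b_1$ therefore has degree at most $4g$, and
\begin{equation}\label{delta}
\Delta\equiv\bigl(\tr(x_1\nu_1)-\tr(x_2\nu_2)\bigr)X\pmod{X^2}.
\end{equation}

Let $s$ be a nonzero square. By hypothesis the two affine functions $t\mapsto a_i(s)+tb_i(s)$ have the same zeros in $\F_\ell$. If they have a zero $t$, then $a_i(s)=-tb_i(s)$ for both $i$. If they have none, then $b_1(s)=b_2(s)=0$. In either case $\Delta(s)=0$. Since also $\Delta(0)=0$, the polynomial $\Delta$ has at least $(\ell+1)/2>4g$ roots. So $\Delta=0$, and (\ref{delta}) gives the result. \findemo

\section{Proof of Theorem \ref{radical}}

\noindent If $A_1$ and $A_2$ are $K$-isogenous, they have the same Frobenius polynomials, and (\ref{hypo}) follows from (\ref{weil}).

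\medskip

\noindent Conversely, assume (\ref{hypo}), and let $g=\max(\dim A_1,\dim A_2)$. After removing finitely many primes from $\Lambda$, we may suppose that every $\ell\in\Lambda$ exceeds $8g$, is prime to the degrees of both polarizations, and makes both $\rho_{\ell,A_i}$ surjective. Fix $\ell\in\Lambda$, write $V_i=A_i[\ell]$, and let
\[G\subset\GSp(V_1)\times\GSp(V_2)\]
be the image of $(\rho_{\ell,A_1},\rho_{\ell,A_2})$. This group surjects onto each factor. Both multipliers are the cyclotomic character, so
\begin{equation}\label{mult}
\lambda(x_1)=\lambda(x_2)\qquad\text{for all }(x_1,x_2)\in G.
\end{equation}

\begin{lemma}\label{cheb}\textnormal{\textbf{(Hall--Perucca)}} If $(x_1,x_2)\in G$, then $\det(1-x_1)=0$ if and only if $\det(1-x_2)=0$.
\end{lemma}
\demo By Chebotarev's theorem, the unramified places whose Frobenius class in $G$ contains $(x_1,x_2)$ have positive analytic density. So one of them, say $v$, lies in $S$ and does not divide $\ell$. By (\ref{weil}) we have $\det(1-x_i)\equiv\Card A_i(\F_v)\pmod\ell$, and (\ref{hypo}) applies. \findemo

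\subsection{Proof of step (\ref{s1})}

\noindent Suppose that $(n,1)\in G$; we show that $n=1$. Every $h\in\GSp(V_1)$ occurs in some pair $(h,h')\in G$, and then $(nh,h')\in G$ as well. Lemma \ref{cheb}, applied to both pairs, gives
\[\det(1-h)=0\iff\det(1-nh)=0\qquad\text{for all }h\in\GSp(V_1).\]
Let $x\in\GSp(V_1)$ and $e\in V_1\setminus\{0\}$. Taking $h=sx(1+t\nu_e)$, we see that Proposition \ref{rankone} applies to two copies of $V_1$, with $x_1=x$, $x_2=nx$ and $\nu_1=\nu_2=\nu_e$. It yields
\[\langle xe,e\rangle=\tr(x\nu_e)=\tr(nx\nu_e)=\langle nxe,e\rangle.\]
As $x$ varies, $xe$ runs through all nonzero vectors (Lemma \ref{basic}). Hence $\langle w,e\rangle=\langle nw,e\rangle$ for all $w,e\in V_1$, and $n=1$.

By symmetry, $(1,n)\in G$ also forces $n=1$. Both projections of $G$ are therefore bijective, and $G$ is the graph of a group isomorphism $\varphi:\GSp(V_1)\to\GSp(V_2)$. \findemo

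\subsection{Proof of step (\ref{s2})}

\noindent The isomorphism $\varphi$ maps centre to centre, so it sends a scalar $r\in\F_\ell^\times$ to a scalar $r'$ (Lemma \ref{basic}). By (\ref{mult}) we have $r'^2=r^2$. Hence $(r^2,r^2)=(r,r')^2\in G$.

Next let $H$ be a Sylow $\ell$-subgroup of $\GSp(V_1)$. It is nontrivial, because transvections have order $\ell$, so its centre contains an element $z\ne1$. Then $\varphi(z)\neq1$ is central in the Sylow $\ell$-subgroup $\varphi(H)$ of $\GSp(V_2)$. By Lemma \ref{sylow},
\[(z,\varphi(z))=(1+\nu_1,1+\nu_2)\in G\]
is a pair of transvections. \findemo

\subsection{Proof of step (\ref{s3})}

\noindent Write $\nu_i(y)=f_i(y)e_i$, with $e_i\in V_i$ a nonzero vector and $f_i$ a nonzero linear form on $V_i$. Let $(x_1,x_2)\in G$. By step (\ref{s2}),
\[\bigl(sx_1(1+t\nu_1),\,sx_2(1+t\nu_2)\bigr)\in G\]
for every nonzero square $s$ and every $t\in\F_\ell$. Lemma \ref{cheb} and Proposition \ref{rankone} then give $\tr(x_1\nu_1)=\tr(x_2\nu_2)$, that is,
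\[f_1(x_1e_1)=f_2(x_2e_2).\]
So the $\F_\ell[G]$-submodule $W$ of $V_1\oplus V_2$ generated by $(e_1,e_2)$ lies in the hyperplane $f_1(y_1)=f_2(y_2)$. By Lemma \ref{basic} the modules $V_1$ and $V_2$ are simple. Thus $W$ is a nonzero proper submodule of a module of length two, and is itself simple. Its projections to $V_1$ and $V_2$ are nonzero, so they are isomorphisms. This proves that
\[A_1[\ell]\simeq A_2[\ell]\quad\text{as $G_K$-modules.}\]

Finally, let $v$ be any place of good reduction for $A_1$ and $A_2$. By (\ref{weil}), the polynomials $P_{A_1,v}$ and $P_{A_2,v}$ are congruent modulo every $\ell\in\Lambda$ with $v\nmid\ell$. There are infinitely many such $\ell$, so $P_{A_1,v}=P_{A_2,v}$. By Theorem \ref{faltings}, $A_1$ and $A_2$ are $K$-isogenous. \findemo

\begin{rem}\textnormal{Only the last paragraph uses more than one prime. Let $A_1,A_2/K$ be any polarized abelian varieties of positive dimension, and let $\ell>8\max(\dim A_1,\dim A_2)$ be prime to the degrees of the polarizations, with both $\rho_{\ell,A_i}$ surjective. The proof shows that if the equivalence in (\ref{hypo}) holds for this single $\ell$, then $A_1[\ell]\simeq A_2[\ell]$ as $G_K$-modules.}
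\end{rem}

\end{document}
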